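# Majorana Doublets in a Dipolar Fermi Gas with Laser-assisted Interwire Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the uniform superfluid phases of dipolar fermions in two wires coupled by laser-assisted tunneling, keeping the intrawire repulsion omitted in earlier numerical work. Within mean-field theory we prove that the interwire attraction alone yields a topological superfluid at any coupling strength, but with winding number at most one. For the full interaction we obtain the weak-coupling phase diagram in closed form, with no ansatz for the gap function. The repulsion removes part of the known topological phase and creates a new one with two Majorana zero modes at each end. This phase needs no Zeeman field and cannot arise from a contact interaction. We also derive the wave numbers and decay lengths of the zero modes. A one-loop analysis shows that, in part of the new phase, the end states survive when particle number is conserved.

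## I. Introduction

Spin-orbit-coupled Fermi gases offer a route to Majorana zero modes (MZMs) in which pairing comes from the atomic interaction itself. For a contact attraction, a Zeeman field above $\sqrt{\mu^2+\Delta^2}$ produces one MZM per end [1,2]. Dipolar gases extend this setting, because their interaction has a finite range and can pair particles in separate layers or wires [3].

Recently, Li *et al.* [4] solved the nonlocal Bogoliubov-de Gennes (BdG) equations numerically for a trapped double wire with laser-assisted tunneling. They found a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase and a topological superfluid whose MZMs oscillate more strongly as the wires are separated. They dropped the intrawire repulsion, and later work on the dynamics of such modes uses a contact interaction [5].

It is also known that a gap with opposite signs at two Fermi points can bind a Kramers pair of MZMs [6,7]. This has been proposed for repulsive wires next to a superconductor [8] and for Bose-Fermi mixtures [9]. Number-conserving counterparts were identified in Refs. [10,11], and Ref. [12] studies Majorana signatures in a single attractive chain. To our knowledge, the two-mode phase has not been derived for the dipolar double wire.

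Here we show that the omitted repulsion produces this phase. Tunneling gives each Cooper pair an intrawire component of weight at least one half, so the repulsion acts directly on the pairing. Nonlocality can therefore change the number of MZMs as well as their shape. We use the variational approach to BCS theory [13,14], whose multiband version has been used to study critical temperatures [15]. We need in addition the relative signs of the zero-temperature gaps and the exact time-reversal symmetry of the minimizer, and we prove both.

Section II sets up the model and the variational problem. Section III derives the phases and their zero modes, and Sec. IV concludes.

## II. Hamiltonian and variational BdG formalism

We take the model of Ref. [4] without the trap and set $\hbar=2m=1$:

$$
\hat H=\int dx\,\hat\Psi^\dagger h(-i\partial_x)\hat\Psi+\frac g2\sum_{s,s'=\pm}\iint dx\,dx'\,V_{ss'}(x-x')\,\hat\psi_s^\dagger(x)\hat\psi_{s'}^\dagger(x')\hat\psi_{s'}(x')\hat\psi_s(x).
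\tag{1}
$$

Here $h(k)=k^2-\mu+\lambda k\sigma_y-h_z\sigma_z$ with $\lambda>0$ and $h_z\ge0$, and $g$ is the squared dipole moment. For wires of width $a$ and separation $l$, the intrawire and interwire potentials are $(x^2+a^2)^{-3/2}$ and $(x^2-2l^2)(x^2+l^2)^{-5/2}$. Their Fourier transforms are

$$
U(q)=\frac{2|q|}{a}K_1(|q|a),\qquad W(q)=-2q^2K_0(|q|l)-\frac{2|q|}{l}K_1(|q|l).
\tag{2}
$$

Both are bounded and Lipschitz. For $q>0$ we have $U'(q)=-2qK_0(qa)<0$, while $W<0$ everywhere and $W(0)=-2/l^2$.

A uniform mean-field state is a $4\times4$ matrix $0\le\Gamma(k)\le1$ with $\Gamma(-k)^T=1-\tau_x\Gamma(k)\tau_x$, where the $\tau_i$ act in Nambu space. Its upper right block is the anomalous density, which obeys $\chi(-k)^T=-\chi(k)$ and $\|\chi(k)\|\le\frac12$.

Write $\int_k=\int dk/2\pi$ and $\langle\chi,\chi'\rangle=\int_k{\rm tr}\,\chi^\dagger\chi'$. Let $\mathcal V(q)$ multiply the $1$ and $\sigma_z$ components of a matrix by $U(q)$, and the $\sigma_x$ and $\sigma_y$ components by $W(q)$. It acts on $\chi$ by convolution. Decoupling in the pairing channel, as in Ref. [4], gives twice the grand potential per unit length as

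$$
E(\Gamma)=\int_k{\rm tr}\,H_0(\Gamma-\Gamma_0)+g\langle\chi,\mathcal V\chi\rangle,
\qquad
H_\Delta=\begin{pmatrix}h&\Delta\\ \Delta^\dagger&-h\end{pmatrix},
\tag{3}
$$

where $\Gamma_0=\mathbf 1(H_0<0)$ is the Fermi sea. With $\Delta=g\mathcal V\chi$ and $\beta=\chi'-\chi$, any two states satisfy

$$
E(\Gamma')-E(\Gamma)=\int_k{\rm tr}\,H_\Delta(\Gamma'-\Gamma)+g\langle\beta,\mathcal V\beta\rangle .
\tag{4}
$$

For Hermitian $H$ and $\Pi=\mathbf 1(H<0)$, the relation $\Gamma'^2\le\Gamma'$ implies [16]

$$
{\rm tr}\,H(\Gamma'-\Pi)\ge{\rm tr}\,|H|(\Gamma'-\Pi)^2 .
\tag{5}
$$

The kinetic term in Eq. (3) is thus at least $\langle\chi,\mathcal K\chi\rangle$, where $\mathcal K\chi=|h|\chi+\chi|h|$. Minimizing sequences therefore have $\chi$ bounded in the Sobolev space $H^1$. The kinetic term is weakly lower semicontinuous, and the interaction is weakly continuous because the potentials decay. Hence a minimizer exists, as in Ref. [13]. By Eq. (4) it solves the nonlocal BdG equations $\mathbf 1(H_\Delta<0)\le\Gamma\le\mathbf 1(H_\Delta\le0)$.

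Up to a constant phase, complex conjugation in position space acts as $\Gamma\to1-\tau_y\Gamma\tau_y$. It sends $\chi\to\chi^\dagger$ and preserves $E$ for every $h_z$. We call the invariant states *real*. For these, $\Delta$ is Hermitian, and the topological invariant is the winding number [17]

$$
\nu=\frac1{2\pi}\int dk\,\partial_k\arg\det Q(k),\qquad Q=h+i\Delta .
\tag{6}
$$

The operator $Q$ is real in position space. Zero modes of $H_\Delta$ have the form $(\psi,i\psi)$ with $Q\psi=0$, or $(\psi,-i\psi)$ with $Q^\dagger\psi=0$. Real $\psi$ give Majorana modes.

The Fermi points $\pm p_j$, $j=1,\dots,N$, solve $(p^2-\mu)^2=\lambda^2p^2+h_z^2$. We assume that the gas is not empty and that these roots are simple, so $N=1$ or $2$, and we order them as $0<p_1<p_2$. Near each Fermi point we fix a small window. In it, $\xi(k)$ and $P(k)$ denote the energy and projector of the band that crosses zero. At $p_j$ the velocity is $v_j$, and

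$$
P_j=\tfrac12(1-s_j\sigma_y+c_j\sigma_z),\qquad (s_j,c_j)=\frac{(\lambda p_j,\,h_z)}{p_j^2-\mu}.
$$

The projected gap $D(k)={\rm tr}\,P(k)\Delta(k)$ is odd in $k$, and we write $D_j=D(p_j)$. Pair scattering between Fermi points has the amplitude ${\rm tr}\,P_i[\mathcal V(p_i-p_j)P_j-\mathcal V(p_i+p_j)P(-p_j)]$, which equals

$$
G_{ij}=\tfrac12\big[(1+c_ic_j)U^-_{ij}+s_is_jW^+_{ij}\big],\qquad X^\pm_{ij}=X(p_i-p_j)\pm X(p_i+p_j).
\tag{7}
$$

Let $m_1$ be the lowest eigenvalue of $M_{ij}=G_{ij}/(2\pi\sqrt{|v_iv_j|})$, with real unit eigenvector $e$.

We will use one trial state. It is the ground state for the field $\pm\varepsilon\sqrt{|v_j|}\,e_jP(k)$ in the windows around $\pm p_j$, with zero field elsewhere. Put $L=\ln(1/\varepsilon)$. A window with gap $D$ contributes $D^2L/(2\pi|v|)+O(\varepsilon^2)$ to the kinetic term and $-PDL/(2\pi|v|)+O(\varepsilon)$ to $\int_k\chi$. This real state therefore has

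$$
E=\frac{\varepsilon^2}{\pi}\big[L+gm_1L^2+O(1+gL)\big].
\tag{8}
$$

Below, $c$, $C$ and the constants in $O(\cdot)$ do not depend on $g$.

## III. Results

We begin without the intrawire repulsion, as in Ref. [4].

**Theorem 1.** *Let $U=0$ and let $g>0$ be arbitrary. Every minimizer among real states has $\Delta(k)=\Delta_s(k)\sigma_y$ with $0<|\Delta_s(k)|\le g/l^3$. It has $|\nu|=1$ if $h_z^2>\mu^2+\Delta_s(0)^2$, and $\nu=0$ under the reverse inequality. In particular, $|\nu|=1$ whenever $h_z^2>\mu^2+g^2/l^6$.*

*Proof.* Let $\mathbf a(k)=(\chi_x,\chi_y)$ be the interwire Pauli components of $\chi$. The first is odd in $k$ and the second is even. The interaction is $2g\int_k\int_{k'}W(k-k')\,\mathbf a(k)\cdot\mathbf a(k')$. Since $G_{jj}<0$, Eq. (8) is negative for large $L$, so $\mathbf a\not\equiv0$.

Let $T_k(\mathbf a)$ be the least value of ${\rm tr}\,H_0\Gamma(k)$ over real states with given $\mathbf a$. Convex duality gives $T_k(\mathbf a)=\sup_{\mathbf b}[-S_k(\mathbf b)-4\mathbf b\cdot\mathbf a]$. Here $S_k$ is the sum of the singular values of $Q=h+i(b_x\sigma_x+b_y\sigma_y)$:

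$$
S_k^2={\rm tr}\,h^2+2|\mathbf b|^2+2|\det Q|,\qquad \det Q=\det h+|\mathbf b|^2-2i\lambda kb_y .
\tag{9}
$$

Thus $S_k(\mathbf b)\le S_k(0,|\mathbf b|)$, and $S_k$ is smallest at $b_x=0$ for fixed $b_y$. Restricting $\mathbf b$ to multiples of $\mathbf a$ gives

$$
T_k(\mathbf a)\ge\sup_t\,[-S_k(0,t)-4t|\mathbf a|]=T_k(0,|\mathbf a|).
$$

Replacing $\mathbf a$ by $(0,|\mathbf a|)$ therefore does not raise the kinetic term. Because $W<0$, it strictly lowers the interaction unless $\mathbf a$ has a fixed direction. As $\chi_x$ is odd, that direction must be $\pm\hat y$.

It follows that $\Delta_s(k)=g\int_{k'}W(k-k')\chi_y(k')$ has no zero, and $|\Delta_s|\le\frac g2\int_q|W|=g/l^3$. By Eq. (9), $\det Q$ meets the real axis only at $k=0$, where it equals $\mu^2+\Delta_s(0)^2-h_z^2$. Since $\det Q/k^4\to1$ at infinity, this fixes $|\nu|$. ∎

The interwire attraction alone thus gives the same winding numbers as a contact attraction, whatever its range. We now restore the repulsion and minimize over all uniform states, including those that break time reversal.

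**Theorem 2.** *The following holds for all sufficiently small $g$.*

*(i) If $m_1>0$, the only minimizer is the Fermi sea.*

*(ii) Let $m_1<0$, and let $G_{12}\ne0$ if $N=2$. Then every minimizer is gapped and, after a global phase rotation, real. With $\varepsilon=\max_j|D_j|$,*

$$
\ln\frac1\varepsilon=\frac1{g|m_1|}+O(1),\qquad D_j\propto\sqrt{|v_j|}\,[e_j+O(g)],\qquad \nu=-\sum_j{\rm sgn}(v_jD_j).
\tag{10}
$$

*Thus $|\nu|=1$ for $N=1$. For $N=2$, $|\nu|=2$ if $v_1v_2G_{12}<0$, and $\nu=0$ otherwise. At $h_z=0$, $\Delta$ also commutes with $\sigma_y$.*

*Proof.* We first reduce the gap equation to the Fermi points. Let $\delta$ be the sum of $\sup\|\Delta\|$ and the Lipschitz constant of $\Delta$, so that $\delta\le Cg\int_k\|\chi\|$. We have $\int_k\|\chi\|\le C+C\langle\chi,\mathcal K\chi\rangle^{1/2}$ and $|\langle\chi,\mathcal V\chi\rangle|\le C(\int_k\|\chi\|)^2$. The condition $E\le0$ then gives $\delta\le Cg$.

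Outside the windows, perturbation theory gives $\|\chi\|\le C\delta/(1+k^2)$. Inside a window the other band is separated from zero, so a unitary $1+O(\delta)$ block-diagonalizes $H_\Delta$. The low-energy block is $\left(\begin{smallmatrix}\xi&D\\ D^*&-\xi\end{smallmatrix}\right)+O(\delta^2)$, and hence

$$
\chi=-\frac{P\,D}{2\sqrt{\xi^2+|D|^2}}+O(\delta)+O\big(\min\{1,\delta^2/|\xi|\}\big).
$$

The last term integrates to $O(\delta)$. We may replace $P$, $D$ and $\mathcal V$ by their values at the Fermi point $p$, and $\xi$ by $v(k-p)$. This also costs $O(\delta)$, because $|D(k)-D(p)|\le C\delta|k-p|$. The remaining integral is elementary. In terms of $z_j=D_j/\sqrt{|v_j|}$ and $y_j=gz_j\ln(1/|D_j|)$, we obtain

$$
g\int_k\|\chi\|\le C|y|+Cg\delta,\qquad z=-My+O(g\delta).
$$

The first relation implies $\delta\le C|y|$, so

$$
z=-My+O(g|y|).
\tag{11}
$$

If $m_1>0$, then $0\le{\rm Re}\,y^\dagger z\le-(m_1-Cg)|y|^2$. This forces $y=0$ and $\Delta=0$, which proves (i).

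Next let $m_1<0$. By Eq. (8) the minimum is negative, so $\varepsilon>0$. Put $L=\ln(1/\varepsilon)$ and $t=gL$. Since $|D_j|\ln(\varepsilon/|D_j|)\le\varepsilon$, we have $y=tz+O(g\varepsilon)$. The bounds above then give

$$
E\ge\langle\chi,\Delta\rangle\ge-C\varepsilon^2L^2 .
$$

For any fixed $t_*>1/|m_1|$, Eq. (8) gives $E\le-e^{-2t_*/g}$ at small $g$. Comparing the two bounds, $\limsup_{g\to0}t\le1/|m_1|$.

Equation (11) now reads $(1+tM)z=O(g|z|)$. For $N=2$, the condition $G_{12}\neq0$ makes $m_1$ simple, so the other eigenvalue of $1+tM$ stays above a positive constant. Hence $1+tm_1=O(g)$, and $z$ is parallel to $e$ up to relative order $g$. These are the first two relations in Eq. (10).

All components of $e$ are nonzero, and ${\rm sgn}(e_1e_2)=-{\rm sgn}\,G_{12}$. Thus $|D_j|\ge c\varepsilon$ and $\delta\le C\varepsilon$. The block form above shows that the gap of $H_\Delta$ is at least $c\varepsilon$.

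We now prove that the minimizer is exactly real, by an energy comparison in the spirit of Ref. [18]. Let $r(k)$ be the smallest eigenvalue of $|h(k)|$. The gap and $\delta\le C\varepsilon$ imply $|H_\Delta|\ge c(r+\varepsilon)$. The matrix absolute value is Lipschitz, so

$$
|H_0|+\frac\varepsilon2\le|H_\Delta|+C\varepsilon\le\omega\,|H_\Delta|,\qquad \omega(k)=1+\frac{C'\varepsilon}{r(k)+\varepsilon}.
$$

With $\mathcal K_\varepsilon=(\mathcal K+\varepsilon)/\omega$, Eqs. (4) and (5) give, for every state $\Gamma'$,

$$
E(\Gamma')-E(\Gamma)\ge\langle\beta,(\mathcal K_\varepsilon+g\mathcal V)\beta\rangle .
\tag{12}
$$

Consider the compact operator $\mathcal B=\mathcal K_\varepsilon^{-1/2}\mathcal V\mathcal K_\varepsilon^{-1/2}$ on functions with $\beta(-k)^T=-\beta(k)$. In a window, on the component along $P$, the integral of $\mathcal K_\varepsilon^{-1}$ is $L/(2\pi|v|)+O(1)$. On all other components, and outside the windows, it is $O(1)$.

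Deleting those parts and freezing $P$ and $\mathcal V$ at the Fermi points changes $\mathcal B$ by $O(\sqrt L)$ in Hilbert-Schmidt norm. What remains is unitarily equivalent to $[LM+O(1)]\oplus0$. Therefore $g\mathcal B$ has a simple lowest eigenvalue tending to $-1$, with eigenvector $f_0$, and the rest of its spectrum lies above $-1+c$. The right side of Eq. (12) is then positive for every $\beta\ne0$ orthogonal to $f=\mathcal K_\varepsilon^{1/2}f_0$.

Both $\mathcal K_\varepsilon$ and $\mathcal V$ commute with $\beta\to\beta^\dagger$, so we can take $f=f^\dagger$. Choose the global phase so that $\langle f,\chi\rangle$ is real, and let $\Gamma'$ be the time reverse of $\Gamma$. Then $\beta=\chi^\dagger-\chi$ is orthogonal to $f$, while $E(\Gamma')=E(\Gamma)$. Equation (12) forces $\beta=0$.

At $h_z=0$ the map $\beta\to\sigma_y\beta\sigma_y$ is a further symmetry. It sends $f_0$ to $\pm f_0$, and the sign is $+$ because the map fixes each Fermi-point projector. The same argument gives $\sigma_y\chi\sigma_y=\chi$.

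Finally, in each window $\det Q=\xi'(\xi+iD)[1+O(\delta)]$, where $\xi'\neq0$ is the energy of the other band. Its phase changes there by $-\pi\,{\rm sgn}(vD)+O(\delta)$, and by $O(\delta)$ between windows. Summing over $\pm p_j$ gives $\nu$, in agreement with the sign rule of Ref. [6]. ∎

The proof uses only that the potentials are real, even, bounded and $O(|x|^{-3})$, so it also covers $U=0$.

The phase diagram now follows from Eq. (7). For $\mu>h_z$ we have $v_1v_2>0$ and $s_1s_2<0$, so both terms of $G_{12}$ are positive. For $\mu<-h_z$ both Fermi points lie in the lower band, and $v_1v_2<0$. Away from the phase boundaries, the result is:

| Region | Condition | Ground state |
|---|---|---|
| any | $m_1>0$ | unpaired |
| $\lvert\mu\rvert<h_z$ | $m_1<0$ | $\lvert\nu\rvert=1$ |
| $\mu>h_z$ | $m_1<0$ | trivial superfluid |
| $\mu<-h_z$ | $m_1<0$, $G_{12}<0$ | trivial superfluid |
| $\mu<-h_z$ | $m_1<0$, $G_{12}>0$ | $\lvert\nu\rvert=2$ |

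The second row is the topological phase of Ref. [4]. With $p=p_1$, its condition is

$$
\Big(1+\frac{2h_z^2}{\lambda^2p^2}\Big)\big[U(0)-U(2p)\big]<|W(0)|+|W(2p)| .
\tag{13}
$$

This always holds if the repulsion is dropped. With the repulsion and $a<l$, it fails for all sufficiently large $p$.

The last row is the new phase. At $h_z=0$ we have $p_{1,2}=\lambda/2\mp k_F$, where $k_F=\pi n/2<\lambda/2$ and $n$ is the total density. Sufficient conditions are $G_{11}<0$ and $G_{12}>0$, that is,

$$
U(0)-U(2p_1)<|W(0)|+|W(2p_1)|,\qquad U(2k_F)-U(\lambda)>|W(2k_F)|+|W(\lambda)| .
\tag{14}
$$

The attraction pairs the slow particles at $\pm p_1$. The repulsion transfers these pairs to $\pm p_2$ with a reversed sign. For a contact potential, $U(2k_F)-U(\lambda)$ would vanish and no reversal could occur.

Conditions (14) can be met for every $\lambda$ and $a$. Choose $p_1=a/l^2$ and let $l$ be large. Equation (2) gives

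$$
l^2G_{11}\to-2,\qquad l^2G_{12}\to2\lambda aK_0(\lambda a)>0 .
$$

The inequalities are strict, so the phase fills an open set of parameters that includes $h_z>0$.

Moderate values also suffice. Take $l=5a$, $\lambda a=1$ and $k_F=0.4\lambda$. Tabulated Bessel functions give, in units $l=1$,

$$
U(0),U(1),U(4),U(5),U(9)\approx50,\ 47.76,\ 34.47,\ 30.10,\ 16.44,
$$

$$
W(0),W(1),W(4),W(5),W(9)\approx-2,\ -2.05,\ -0.46,\ -0.23,\ -0.01 .
$$

Hence $G_{11}\approx-0.9$ and $G_{12}\approx1.8$.

The new phase does not rely on the momentum-odd form of the tunneling in Eq. (1). A plane-wave Raman coupling between the wires leads, after a gauge transformation, to the same $h(k)$. The wire index is then the eigenvalue of $\sigma_y$, and $h_z$ is the Rabi amplitude. Now $\mathcal V$ multiplies the $1,\sigma_y$ components by $W$ and the $\sigma_x,\sigma_z$ components by $U$. Theorem 2 holds with

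$$
G_{ij}=\tfrac12\big[W^-_{ij}+c_ic_jU^-_{ij}+s_is_jW^+_{ij}\big].
$$

Fix $-\lambda^2/4<\mu<0$, set $h_z=l^{-2}$, and let $l$ be large. Then $G_{11}\simeq W(0)<0$ and $G_{12}\simeq\frac12c_1c_2U^-_{12}>0$, so again $|\nu|=2$.

We turn to the zero modes. We place a hard wall at $x=0$ and restrict the bulk kernel $\Delta(x-x')$ to $x,x'>0$.

**Theorem 3.** *In case (ii) of Theorem 2 there are exactly $|\nu|$ MZMs at the wall. Each normalized real mode is*

$$
\psi(x)=\sum_{j=1}^N\frac2{v_j}\,{\rm Im}\big[P_j\psi'(0)\,e^{ip_jx}\big]\,e^{-x/\zeta_j}+O(\sqrt\varepsilon),\qquad \zeta_j=\Big|\frac{v_j}{D_j}\Big|,
\tag{15}
$$

*with the error measured in $L^2$. For $h_z=0$ and $|\nu|=2$, the modes $\psi$ and $i\sigma_y\psi$ form a Kramers pair.*

*Proof.* On the half-line, $1+\partial_x$ maps $H_0^1$ bijectively onto $L^2$, and its adjoint maps $L^2$ bijectively onto $H^{-1}$. The operator $(1-\partial_x)^{-1}Q(1+\partial_x)^{-1}$ is a Wiener-Hopf operator with symbol $Q(k)/(1+k^2)$. This symbol is invertible and equals $1$ plus the Fourier transform of an integrable matrix function. By the Gohberg-Krein theorem [19], such an operator is Fredholm, and its index equals, up to sign, the winding number of the determinant of the symbol. Thus $|\dim\ker Q-\dim\ker Q^\dagger|=|\nu|$.

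Let $Q\psi=0$ with $\|\psi\|=1$. Extend $\psi$ by zero and put $b=\psi'(0)$. On the whole line,

$$
Q\psi=-b\,\delta(x)+i\,\mathbf 1_{x<0}\,\Delta\psi .
$$

Self-consistency and $g\int_k\|\chi\|\le C\varepsilon$ give $\|\Delta(x)\|\le C\varepsilon(1+|x|)^{-3}$. The last term is therefore $O(\varepsilon)$ in $L^1$.

Blockwise inversion in each window gives

$$
Q(k)^{-1}=\sum_{p=\pm p_j}\frac{P(p)}{v(p)(k-p)+iD(p)}+O(1)
$$

in $L^2(dk)$. Consequently $\hat\psi$ equals $-1$ times this sum applied to $b$, up to $O(|b|+\sqrt\varepsilon)$.

The term at $p$ has squared norm $|P(p)b|^2/(2|vD|)$, and different terms have overlap $O(|b|^2)$. Also $P(p_j)+P(-p_j)=1+c_j\sigma_z$ is positive definite. Normalization then makes $|b|$ of order $\sqrt\varepsilon$, and each pair $\pm p_j$ carries a weight of order one.

That pair is supported on $x>0$ if $v_jD_j<0$, and on $x<0$ otherwise. Since $\psi$ vanishes for $x<0$, a kernel of $Q$ requires $v_jD_j<0$ for all $j$. Likewise, a kernel of $Q^\dagger$ requires $v_jD_j>0$ for all $j$. At most one kernel is nonzero, so the number of modes is $|\nu|$.

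Fourier inversion gives Eq. (15). At $h_z=0$, the real matrix $i\sigma_y$ commutes with $Q$ and squares to $-1$, which gives the Kramers pair. ∎

A real, relatively compact perturbation leaves the index unchanged. At least $|\nu|$ modes therefore survive a real local potential or a real readjustment of $\Delta$ near the wall.

Equation (15) extends the familiar Fermi-momentum oscillation of Majorana wave functions [20] to the self-consistent dipolar problem. The wave numbers do not depend on $l$. For the model of Ref. [4], with $U=0$ and $N=1$, the envelope obeys

$$
\ln\zeta=\frac{4\pi|v|}{g\,s^2\,(|W(0)|+|W(2p)|)}+O(1).
$$

Separating the wires weakens the pairing, so more oscillations fit under the envelope. This matches the trend found in the trap [4]. However, a short-range attraction with the same $W(0)+W(2p)$ gives the same wave number and exponent. At weak coupling and a hard wall, the oscillation is thus no evidence of nonlocality, whereas the second mode is.

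Lastly, mean-field theory is not controlled in an isolated one-dimensional gas [21]. We therefore test the new phase of Eq. (1) at $h_z=0$ with the one-loop renormalization group, which treats pairing, FFLO and density-wave channels together. This step is perturbative and is not part of the theorems.

Put $A=(U+W)/2$ and $B=(U-W)/2$. In the $\sigma_y$ eigenbasis, $A$ conserves both pseudospins and $B$ flips both. All four Fermi points have speed $v=2k_F$. Subtracting exchange from direct amplitudes gives the couplings between counterpropagating particles:

$$
G_{jj}=A(0)-B(2p_j),\qquad G_{12}=A(2k_F)-B(\lambda),\qquad G_\times=A(0)-A(2k_F).
$$

The first two agree with Eq. (7). The third is the equal-pseudospin coupling, which is the FFLO channel. For $y_\perp=G_{12}/\pi v$ and $y_\parallel=(G_{11}+G_{22}-2G_\times)/2\pi v$, the flow is [8]

$$
\dot y_\perp=-y_\parallel y_\perp,\qquad \dot y_\parallel=-y_\perp^2 .
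$$

It conserves $y_\parallel^2-y_\perp^2$ and the sign of $y_\perp$. A pseudospin gap opens when $y_\perp\neq0$ and $y_\parallel<|y_\perp|$. For $y_\perp>0$, the resulting state is the topological phase of Keselman and Berg [10]. It has one gapless charge mode, exponentially localized end states and a twofold ground-state degeneracy at fixed particle number. In our variables the conditions are

$$
G_{12}>0,\qquad B(\lambda-2k_F)+B(\lambda+2k_F)>2B(\lambda).
\tag{16}
$$

The example above satisfies both, with $33.1>30.3$ in the second. Its FFLO channel is repulsive, $G_\times\approx7$. The large-$l$ family also satisfies Eq. (16) whenever $U(0)+U(2\lambda)>2U(\lambda)$. In these cases the average interaction is repulsive, so the slowest bulk correlations of the isolated gas are density waves, as in Ref. [11].

## IV. Concluding remarks

We have proved that the interwire dipolar attraction gives a topological superfluid with winding number one, and never more, among real uniform states at any coupling. With the intrawire repulsion included, we have classified the uniform mean-field ground states at weak coupling and derived their zero modes. The repulsion limits the known phase through Eq. (13). It also produces a phase with two MZMs per end, which exists at zero Zeeman field under conditions (14).

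The theorems concern zero-momentum pairing and omit Hartree and Fock terms, as Ref. [4] omits them. They do not give the largest $g$ for which Theorem 2 holds, and they do not treat the trap or the FFLO region at finite coupling. Equation (16) identifies where the new end states persist with particle number conserved, which makes it a natural starting point for numerical and experimental tests.
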